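# Martin's Axiom with $\mathfrak c>\aleph_2$ yields two Fréchet groups whose product is not M-separable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardyla, Maesano and Zdomskyy proved it consistent with MA + ¬CH that the product of two countable regular Fréchet spaces can fail to be M-separable. We prove that this happens in *every* model of MA + $\mathfrak c>\aleph_2$, answering a question of Dow. The factors can be taken to be $\alpha_1$ topological groups. We also obtain examples from $\mathfrak b=\mathfrak d$ and a suitable gap, in particular from $\mathfrak d=\aleph_1$. Finally, we construct in ZFC a countable regular Fréchet space that is not H-separable.

## 1. Introduction

All spaces are Hausdorff. A space is *Fréchet* if every point in the closure of a set is the limit of a sequence from that set. It is *M-separable* if for every sequence $(D_n)$ of dense sets there are finite $F_n\subseteq D_n$ with dense union. It is *H-separable* if the $F_n$ can always be chosen so that each nonempty open set meets all but finitely many of them.

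A space is $\alpha_1$ if, whenever countably infinite sets $S_k$ $(k\in\omega)$ converge to a point, some set $S$ converging to that point almost contains every $S_k$. For $\alpha_2$ one asks only that $S\cap S_k$ be infinite for every $k$, and for $\alpha_3$ only that it be infinite for infinitely many $k$. Separable Fréchet spaces are M-separable [BD1], and separable Fréchet $\alpha_2$ spaces are H-separable [BMZ, Proposition 3.3].

### Previous results

Consider the statement

> **(F)** There are two countable regular Fréchet spaces whose product is not M-separable.

* Barman and Dow proved that (F) follows from CH [BD1] and fails under PFA [BD2].
* Miller, Tsaban and Zdomskyy proved that under CH the factors can be abelian topological groups [MTZ, Corollary 6.2].
* The main theorem of Bardyla, Maesano and Zdomskyy [BMZ, Theorem 1.2] is that (F) is consistent with MA + ¬CH. In their model $\mathfrak c=\aleph_2$.
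* Dow [D2] proved that the Open Colouring Axiom (OCA) refutes (F), whereas MA + ¬CH gives an example with *three* factors.
* Dow [D3] derived (F) from $\mathfrak b=\mathfrak c$ and the existence of a "tight $\omega^\omega$-gap". He forced such a gap together with MA and arbitrarily large $\mathfrak c$. He also showed that (F) fails in the standard models of MA($\sigma$-linked), where $\mathfrak c$ can be arbitrarily large.

Dow asked whether MA + $\mathfrak c>\aleph_2$ implies (F) [D3, Question 1]. As he notes there, this hypothesis does not imply that a tight $\omega^\omega$-gap exists.

### New results

**Theorem A.** *Assume MA + $\mathfrak c>\aleph_2$. There are countable Boolean topological groups $G$ and $H$, each $\alpha_1$ and with all finite powers Fréchet, such that $G\times H$ is not M-separable.*

**Corollary A′.**

1. *MA + $\mathfrak c\ne\aleph_2$ implies (F), with topological groups as factors.*
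2. *The conclusion of Theorem A is also consistent with MA + $\mathfrak c=\aleph_2$.*

The value $\aleph_2$ must be excluded in (1), because MA + OCA + $\mathfrak c=\aleph_2$ is consistent. Part (2) strengthens the theorem of [BMZ] at that value too.

The next theorem does not use MA. Write $a\perp b$ if $a\cap b$ is finite, and put $\mathcal B^\perp=\{a: a\perp b\text{ for all }b\in\mathcal B\}$. Consider the statement

> **(G)** There are P-ideals $\mathcal A,\mathcal B$ on $\omega$ and sets $c_\alpha\in\mathcal B^\perp$ $(\alpha<\mathfrak b)$ such that each $a\in\mathcal A$ satisfies $a\subseteq^*c_\alpha$ for all sufficiently large $\alpha$, but no member of $\mathcal B^\perp$ almost contains every member of $\mathcal A$.

**Theorem B.** *Assume $\mathfrak b=\mathfrak d$.*

1. *If (G) holds, there are two countable zero-dimensional Fréchet $\alpha_2$ spaces whose product is not M-separable. This applies whenever there is a $(\mathfrak b,\kappa)$-gap with $\kappa$ regular and uncountable.*
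2. *There are two countable Fréchet $\alpha_1$ spaces whose product is not M-separable if and only if (G) holds with $\mathcal A=\mathcal A^{\perp\perp}$ and $\mathcal B=\mathcal B^{\perp\perp}$.*

*In particular, $\mathfrak d=\aleph_1$ implies (F).*

Part (1) weakens both hypotheses of Dow's gap theorem and strengthens its conclusion; see the end of Section 5.

The method also improves the other examples of [BMZ]. That paper gives a countable Hausdorff Fréchet space that is not H-separable in ZFC, and a regular $\alpha_4$ one under $\mathfrak p=\mathfrak c$. Dow and Pecoraro [DP] obtained regular Fréchet examples from $\mathfrak b=\mathfrak c$ and from $\mathfrak p=\mathfrak b$, and left the ZFC problem open.

**Theorem C (ZFC).** *There is a countable zero-dimensional Fréchet $\alpha_3$ space that is not H-separable.*

This answers Questions 1.3(1) and 1.4 of [BMZ]. By the result quoted above, $\alpha_3$ cannot be improved to $\alpha_2$.

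### Sources of ideas

The use of an $\omega_2$-chain comes from the classical theory of gaps, as in Kunen's ccc gap-filling arguments and Todorčević's proof that OCA implies $\mathfrak b=\aleph_2$ [T]. Groups of finite sets are the standard companions of filters that are Fréchet for finite sets [RS, GS]. Our tree topologies adapt Dow's method from [D1]. The sets $N_\alpha$ of Section 6, and the way they refute H-separability, come from [DP].

## 2. Preliminaries

Ideals live on countably infinite sets and contain all finite sets. We fix an enumeration of the underlying set, and write $x\setminus n$ for $x$ with the first $n$ points of the underlying set removed. An ideal is a *P-ideal* if any countably many members are almost contained in a single member. We use standard facts about $\mathfrak p,\mathfrak b,\mathfrak d$ from [Bl]. In particular, MA implies $\mathfrak p=\mathfrak b=\mathfrak c$.

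Put
$$E=\{(n,m)\in\omega^2:n\le m\},\qquad E_n=E\cap(\{n\}\times\omega),\qquad \pi(n,m)=m .$$
The map $\pi:E\to\omega$ is finite-to-one. A subset of $E$ is *thin* if it meets each $E_n$ in a finite set.

**Lemma 1.** *Let $\mathcal A$ be a P-ideal, and let $N_\alpha$ $(\alpha<\mathfrak b)$ be sets such that each $a\in\mathcal A$ satisfies $a\perp N_\alpha$ for all sufficiently large $\alpha$. Then $\mathcal J=\mathcal A\cap\{N_\alpha:\alpha<\mathfrak b\}^\perp$ is a P-ideal.*

*Proof.* Let $A_k\in\mathcal J$ for $k\in\omega$. Choose $a\in\mathcal A$ almost containing every $A_k$, and $\gamma<\mathfrak b$ with $a\perp N_\alpha$ for all $\alpha\ge\gamma$. For $\alpha<\gamma$ choose $h_\alpha\in\omega^\omega$ such that $A_k\setminus h_\alpha(k)$ misses $N_\alpha$ for every $k$. Let $h$ eventually dominate all these functions. Then $a\cap\bigcup_k(A_k\setminus h(k))$ belongs to $\mathcal J$ and almost contains every $A_k$. ∎

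## 3. Proof of Theorem A

Assume MA + $\mathfrak c>\aleph_2$.

### 3.1. An $\omega_2$-chain

Since $\mathfrak p>\aleph_2$, there is a $\subseteq^*$-increasing sequence $(y_\xi)_{\xi<\omega_2}$ of subsets of $\omega$ with every $y_{\xi+1}\setminus y_\xi$ infinite. Let $\mathcal B$ be the ideal on $E$ generated by the sets $b_\xi=\pi^{-1}[y_\xi]$, and let $\mathcal A=\mathcal B^\perp$. Then:

* **(B1)** Any $\aleph_1$ members of $\mathcal B$ are almost contained in a single member of $\mathcal B$.
* **(B2)** If $a\in\mathcal A$, $b\in\mathcal B$ and $n\in\omega$, then $E_n\setminus(a\cup b)$ is infinite.

For (B2), take $\xi$ with $b\subseteq^*b_\xi$. The infinite set $E_n\cap(b_{\xi+1}\setminus b_\xi)$ is almost disjoint from $a\cup b$.

A family $K\subseteq\mathcal P(E)$ has *finite character* if a set belongs to $K$ exactly when all its finite subsets do. Such a family is closed under subsets.

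**Lemma 2.** *Let $\mathcal K$ be a collection of fewer than $\mathfrak c$ families of finite character. Suppose that for every $K\in\mathcal K$, each $b\in\mathcal B$ has a cofinite subset in $K$. Then there is $u\subseteq E$ that almost contains every member of $\mathcal B$ and, for every $K\in\mathcal K$, has a cofinite subset in $K$.*

*Proof.* For $K\in\mathcal K$ put
$$K^+=\{z\in\mathcal B:\ \forall b\in\mathcal B\ \exists n\ \ z\cup(b\setminus n)\in K\}.$$
This is a subfamily of $K$ that contains $\emptyset$ and is closed under subsets. We claim:

$(*)$ If $z\in K^+$ and $b\in\mathcal B$, then $z\cup(b\setminus n)\in K^+$ for all large $n$.

Otherwise, for each $n$ there is $d_n\in\mathcal B$ such that $z\cup(b\setminus n)\cup(d_n\setminus m)\notin K$ for all $m$. Choose $d\in\mathcal B$ almost containing $b$ and all the $d_n$, and choose $l$ with $z\cup(d\setminus l)\in K$. Take $n$ with $b\setminus n\subseteq d\setminus l$, and then $m$ with $d_n\setminus m\subseteq d\setminus l$. This contradicts the choice of $d_n$ and proves $(*)$.

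Let $\mathbb P$ consist of the pairs $(z,h)$ such that $z\in\mathcal B$, $h$ is a finite partial function from $\mathcal K$ to $\omega$, and
$$z\setminus h(K)\in K^+\quad\text{for all }K\in\operatorname{dom}h.$$
Order $\mathbb P$ by reverse inclusion in both coordinates. For $(z,h)\in\mathbb P$, the claim $(*)$ gives the following.

1. If $b\in\mathcal B$, then $(z\cup(b\setminus n),h)\in\mathbb P$ for all large $n$.
2. If $K\in\mathcal K\setminus\operatorname{dom}h$, then $(z,h\cup\{(K,n)\})\in\mathbb P$ for all large $n$. Here $(*)$ is applied to $\emptyset\in K^+$ and $z\in\mathcal B$.

The poset $\mathbb P$ is ccc. Given conditions $(z_i,h_i)$ for $i<\omega_1$, use (B1) to find $b\in\mathcal B$ almost containing all the $z_i$. By (1), extend each condition to some $(z_i',h_i)$ with $z_i'=^*b$. Since $b$ has only countably many finite modifications, uncountably many $z_i'$ equal one set $z$. By the $\Delta$-system lemma, two of the corresponding functions $h_i,h_j$ are compatible. Then $(z,h_i\cup h_j)$ is a common extension.

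By (1) and (2), the sets $\{(z,h):b_\xi\subseteq^*z\}$ for $\xi<\omega_2$ and $\{(z,h):K\in\operatorname{dom}h\}$ for $K\in\mathcal K$ are dense. There are at most $\aleph_2+|\mathcal K|<\mathfrak c$ of them, so MA gives a filter meeting them all. Let $u$ be the union of the first coordinates of its members. Then $u$ almost contains every $b_\xi$.

Given $K\in\mathcal K$, let $m$ be the value that the filter assigns to $K$. Every finite subset of $u\setminus m$ lies in $z\setminus m$ for some $(z,h)$ in the filter with $h(K)=m$, and hence belongs to $K$. So $u\setminus m\in K$. ∎

**Lemma 3.**

(a) *Any fewer than $\mathfrak c$ members of $\mathcal A$ are almost contained in a single member of $\mathcal A$.*

(b) *Let $P$ be a family of nonempty finite subsets of $E$ such that every $a\in\mathcal A$ is disjoint from some member of $P$. Then some $b\in\mathcal B$ includes infinitely many pairwise disjoint members of $P$.*

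(c) $\mathcal A^\perp=\mathcal B$.

*Proof.* (a) Apply Lemma 2 to the families $\mathcal P(E\setminus a)$, where $a$ ranges over the given sets. The set $E\setminus u$ belongs to $\mathcal A$ and almost contains each of them.

(b) Let $K$ be the family of sets that include no member of $P$. It has finite character. If every $b\in\mathcal B$ had a cofinite subset in $K$, Lemma 2 would give, after removing a finite set, some $u\in K$ with $E\setminus u\in\mathcal A$. This contradicts the hypothesis. So for some $b\in\mathcal B$, every cofinite subset of $b$ includes a member of $P$. Now choose disjoint members recursively.

(c) Clearly $\mathcal B\subseteq\mathcal A^\perp$. If $x\notin\mathcal B$, the sets $x\setminus b_\xi$ have an infinite pseudointersection $a\subseteq x$, because $\aleph_2<\mathfrak p$. Then $a\in\mathcal A$, so $x\notin\mathcal A^\perp$. ∎

### 3.2. Groups of finite sets

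For an ideal $\mathcal I$ on $E$, let $G(\mathcal I)$ be the group $[E]^{<\omega}$ under symmetric difference. Take the subgroups $[E\setminus N]^{<\omega}$, $N\in\mathcal I$, as a neighbourhood base at $\emptyset$. This is a countable, Hausdorff, zero-dimensional Boolean topological group. A sequence $(s_k)$ converges to $\emptyset$ exactly when it is point-finite and $\bigcup_k s_k\in\mathcal I^\perp$.

**Lemma 4.** *If $\mathcal I^\perp$ is a P-ideal, then $G(\mathcal I)$ is $\alpha_1$. If $G(\mathcal I)$ is Fréchet, so are its finite powers.*

*Proof.* By homogeneity it suffices to work at zero. Let the sets $S_k$ converge to $\emptyset$, and let $J\in\mathcal I^\perp$ almost contain each $\bigcup S_k$. The family $\bigcup_k\{s\in S_k:s\subseteq J\setminus k\}$ is point-finite, has its union inside $J$, and almost contains each $S_k$.

For the second assertion, consider the map $(s_1,\dots,s_r)\mapsto s_1\cup\dots\cup s_r$. The preimages of the basic neighbourhoods of $\emptyset$ form a base at zero in $G(\mathcal I)^r$. Thus, if zero is in the closure of a set, then $\emptyset$ is in the closure of its image. Any sequence in the image converging to $\emptyset$ lifts to a sequence in the set converging to zero. ∎

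### 3.3. The two groups

Put $H=G(\mathcal A)$. It is Fréchet by Lemma 3(b), and $\alpha_1$ by Lemmas 3(c) and 4.

To define $G$, enumerate in length $\mathfrak c$, allowing repetitions:

* all thin sets, as $T_\alpha$;
* all members of $\mathcal A$, as $x_\alpha$;
* all families of nonempty finite subsets of $E$, as $P_\alpha$.

We recursively choose sets $A_\alpha,a_\alpha\in\mathcal A$ and put $N_\alpha=T_\alpha\setminus a_\alpha$.

At stage $\alpha$, let $\mathcal I_\alpha$ be the ideal generated by $\mathcal B\cup\{N_\beta:\beta<\alpha\}$. The character of $G(\mathcal I_\alpha)$ is less than $\mathfrak c=\mathfrak p$. So if $\emptyset\in\overline{P_\alpha}$ in $G(\mathcal I_\alpha)$, we can choose a sequence from $P_\alpha$ converging to $\emptyset$ in that group. Let $A_\alpha$ be its union. If $\emptyset\notin\overline{P_\alpha}$, put $A_\alpha=\emptyset$. In both cases $A_\alpha\in\mathcal I_\alpha^\perp\subseteq\mathcal A$. By Lemma 3(a), choose $a_\alpha\in\mathcal A$ with
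$$A_\beta\cup x_\beta\subseteq^*a_\alpha\qquad\text{for all }\beta\le\alpha. \tag{3.1}$$

Let $\mathcal I=\bigcup_{\alpha<\mathfrak c}\mathcal I_\alpha$ and $G=G(\mathcal I)$.

**$G$ is Fréchet.** Suppose $\emptyset\in\overline{P_\alpha}$ in $G$. The same holds in the coarser topology of $G(\mathcal I_\alpha)$, so a point-finite sequence from $P_\alpha$ was chosen at stage $\alpha$. Its union $A_\alpha$ lies in $\mathcal I_\alpha^\perp$. By (3.1), also $A_\alpha\perp N_\beta$ for all $\beta\ge\alpha$. Hence $A_\alpha\in\mathcal I^\perp$, and the sequence converges in $G$.

**$G$ is $\alpha_1$.** We have $\mathcal I^\perp=\mathcal A\cap\{N_\alpha:\alpha<\mathfrak c\}^\perp$. The ideal $\mathcal A$ is a P-ideal by Lemma 3(a), and $x_\beta\perp N_\alpha$ for $\alpha\ge\beta$ by (3.1). Since $\mathfrak b=\mathfrak c$, Lemmas 1 and 4 apply.

By Lemma 4, all finite powers of $G$ and of $H$ are Fréchet.

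**$G\times H$ is not M-separable.** Put
$$D_n=\{(s,t)\in G\times H: s\cap t\cap E_n\ne\emptyset\}.$$
To see that $D_n$ is dense, consider the basic neighbourhood of a point $(s,t)$ given by $N\in\mathcal I$ and $a\in\mathcal A$. The set $N$ is covered by a member of $\mathcal B$ and a thin set. By (B2) there is $e\in E_n\setminus(N\cup a\cup s\cup t)$. Then $(s\cup\{e\},t\cup\{e\})$ lies in $D_n$ and in the given neighbourhood.

Now let $F_n\subseteq D_n$ be finite. For each $n$ and each $(s,t)\in F_n$ pick a point of $s\cap t\cap E_n$. The chosen points form a thin set, say $T_\alpha$. Since $T_\alpha\subseteq N_\alpha\cup a_\alpha$, the nonempty open set
$$[E\setminus N_\alpha]^{<\omega}\times[E\setminus a_\alpha]^{<\omega}$$
misses every $F_n$. This proves Theorem A. ∎

### 3.4. Proof of Corollary A′

Part (1) follows from Theorem A and the CH result of [MTZ] quoted in the introduction.

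For (2), start with a model $V$ of MA + $\mathfrak c=\aleph_3$, and take $G,H\in V$ as in Theorem A. Force with the partial functions from $\omega_2$ to $\omega_3$ of size at most $\aleph_1$. This forcing is ${<}\omega_2$-closed, so it adds no $\omega_1$-sequences of ground-model elements. It therefore preserves $\aleph_1$ and $\aleph_2$, and it makes $\mathfrak c=\aleph_2$.

It suffices to verify MA($\aleph_1$) for ccc posets whose underlying set is a subset of $\omega_1$ [K, Lemma II.3.1]. Such a poset, together with any $\omega_1$-sequence of dense sets, belongs to $V$, and the poset is ccc there. So the required filter exists in $V$, and MA holds in the extension.

No reals were added. Hence $G$, $H$ and their finite products have the same subsets, open sets and sequences of subsets as in $V$. All the properties in Theorem A are therefore preserved. ∎

## 4. Topologies on trees

Let $\Sigma$ be countably infinite and $\mathbb T=\Sigma^{<\omega}$. Write $[s]=\{t\in\mathbb T:t\supseteq s\}$ for the cone above $s$. A *convergence rule* is a relation $t_k\Rightarrow s$ between sequences and points of $\mathbb T$ such that:

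* if $t_k\Rightarrow s$, then every $t_k$ properly extends $s$, and the values $t_k(|s|)$ are pairwise distinct;
* the relation passes to subsequences.

Declare $B\subseteq\mathbb T$ closed if it contains $s$ whenever a sequence in $B$ satisfies $t_k\Rightarrow s$. This defines a topology. A set $U$ is open exactly when $t_k\Rightarrow s\in U$ implies $t_k\in U$ for almost all $k$.

Cones are clearly open. They are also closed: if $t_k\Rightarrow p$ and all $t_k\in[s]$, then $p$ and $s$ are comparable, and $p\subsetneq s$ would make $t_k(|p|)$ constant. So the topology is Hausdorff.

Consider the following condition.

> **(D)** If $t_k\Rightarrow s$, and for each $k$ the set $S_k$ is the range of a sequence $\Rightarrow t_k$, then $\bigcup_k S_k$ contains a sequence $\Rightarrow s$.

Under (D), the closure of any set $B$ consists of $B$ and the $\Rightarrow$-limits of sequences in $B$, because this set is already closed. So the space is Fréchet, and every infinite set converging to $s$ contains a sequence $\Rightarrow s$.

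Now let $\mathcal J$ be a P-ideal on $\Sigma$. For $s\subseteq t$ put $r(s,t)=\{t(i):|s|\le i<|t|\}$. Let $t_k\Rightarrow s$ mean that all $t_k\supsetneq s$ and the sets $r(s,t_k)$ are pairwise disjoint with union in $\mathcal J$. Call the resulting space $X(\mathcal J)$. Two facts are immediate from the definition.

* **(X1)** If $N\in\mathcal J^\perp$, then $U(s,N)=\{t\supseteq s:r(s,t)\cap N=\emptyset\}$ is an open neighbourhood of $s$.
* **(X2)** If $U$ is a neighbourhood of $s$, then $\{e\in\Sigma:s^\frown e\in U\}$ almost contains every member of $\mathcal J$.

**Lemma 5.** *$X(\mathcal J)$ is zero-dimensional, Fréchet and $\alpha_2$. If $\mathcal J=\mathcal J^{\perp\perp}$, it is $\alpha_1$.*

*Proof.* To check (D), choose $J\in\mathcal J$ that contains every $r(s,t_k)$ and almost contains each set $\bigcup_{w\in S_k}r(t_k,w)$. Given a finite $F\subseteq\Sigma$, choose $k$ with $r(s,t_k)\cap F=\emptyset$, and then $w\in S_k$ with $r(t_k,w)\subseteq J\setminus F$. Then $r(s,w)\subseteq J\setminus F$. Repeating this step produces a sequence $\Rightarrow s$.

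For $\alpha_2$, we may assume that each given set $S_k$ is the range of a sequence $\Rightarrow s$. Take $J\in\mathcal J$ almost containing each $\bigcup_{t\in S_k}r(s,t)$. Recursively choose points $t$ whose sets $r(s,t)$ are pairwise disjoint subsets of $J$, drawing from each $S_k$ infinitely often.

For zero-dimensionality, let $B$ be closed and $s\notin B$. Put
$$W=[s]\setminus\bigcup\{[u]:u\in B\cap[s]\}.$$
This set is closed, contains $s$ and misses $B$. Suppose that $t_k\Rightarrow p\in W$ with all $t_k\notin W$. Then there are $u_k\in B$ with $p\subsetneq u_k\subseteq t_k$. So $u_k\Rightarrow p$ and $p\in B$, a contradiction. Hence $W$ is open.

Finally, suppose $\mathcal J=\mathcal J^{\perp\perp}$. An infinite set $S\subseteq[s]\setminus\{s\}$ converges to $s$ if and only if the family $(r(s,t))_{t\in S}$ is point-finite with union in $\mathcal J$. Necessity follows from (X1). Sufficiency holds because every infinite subset of such an $S$ contains a sequence $\Rightarrow s$. Given such sets $S_k$, take $J\in\mathcal J$ almost containing each $\bigcup_{t\in S_k}r(s,t)$. Then $\bigcup_k\{t\in S_k:r(s,t)\subseteq J\setminus k\}$ converges to $s$ and almost contains every $S_k$. ∎

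## 5. Proof of Theorem B

Assume $\mathfrak b=\mathfrak d$. Then there is a $\subseteq^*$-increasing sequence $(T_\alpha)_{\alpha<\mathfrak b}$ of thin sets such that every thin set is almost contained in some $T_\alpha$.

### From (G) to spaces

Let $\mathcal A,\mathcal B,(c_\alpha)$ witness (G). Put $N_\alpha=T_\alpha\setminus\pi^{-1}[c_\alpha]$ and
$$\mathcal J_0=\{A\subseteq E:\pi[A]\in\mathcal A\}\cap\{N_\alpha:\alpha<\mathfrak b\}^\perp,\qquad \mathcal J_1=\{B\subseteq E:\pi[B]\in\mathcal B\}.$$
Since $\pi$ is finite-to-one, the pullback of a P-ideal is a P-ideal. So $\mathcal J_1$ is a P-ideal, and by Lemma 1 so is $\mathcal J_0$. By Lemma 5, the spaces $X(\mathcal J_0)$ and $X(\mathcal J_1)$ are zero-dimensional, Fréchet and $\alpha_2$.

In their product put
$$D_n=\{(s,t):\operatorname{ran}s\cap\operatorname{ran}t\cap E_n\neq\emptyset\}.$$
Let $U\times V$ be an open rectangle containing a point $(s,t)$. For $a\in\mathcal A$ we have $E_n\cap\pi^{-1}[a]\in\mathcal J_0$, because the $N_\alpha$ are thin. By (X2), the set $c=\{m\ge n:s^\frown(n,m)\in U\}$ almost contains every member of $\mathcal A$. Likewise $c'=\{m\ge n:t^\frown(n,m)\in V\}$ almost contains every member of $\mathcal B$. By (G) we have $c\notin\mathcal B^\perp$, so $c\cap c'\ne\emptyset$. Hence $D_n$ is dense.

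Given finite sets $F_n\subseteq D_n$, choose a thin set $T$ meeting $\operatorname{ran}s\cap\operatorname{ran}t$ for all $(s,t)\in\bigcup_nF_n$. Take $\alpha$ with $T\subseteq^*T_\alpha$ and put $C=\pi^{-1}[c_\alpha]$. Then $T\setminus C\in\mathcal J_0^\perp$ and $C\in\mathcal J_1^\perp$. By (X1), the set $U(\emptyset,T\setminus C)\times U(\emptyset,C)$ is nonempty and open, and it misses every $F_n$. So the product is not M-separable.

If $\mathcal A=\mathcal A^{\perp\perp}$, then $\{A:\pi[A]\in\mathcal A\}=\{\pi^{-1}[x]:x\in\mathcal A^\perp\}^\perp$, and similarly for $\mathcal B$. Under the hypothesis of (2), each $\mathcal J_i$ is therefore of the form $\mathcal C^\perp$, and so equals $\mathcal J_i^{\perp\perp}$. Both spaces are then $\alpha_1$.

### From $\alpha_1$ spaces to (G)

Let $X_0,X_1$ be countable Fréchet $\alpha_1$ spaces whose product is not M-separable. There are a point $p=(x_0,x_1)$ and dense sets $D_n$ such that $p\notin\overline{\bigcup_n F_n}$ for every choice of finite $F_n\subseteq D_n$. Otherwise we could split any sequence of dense sets into one subsequence for each point and obtain M-separability.

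Let $Z_n=\{n\}\times D_n$ and $Z=\bigcup_nZ_n$, with the natural maps $\rho_i:Z\to X_i$. We verify (G) on the countable set $Z$. In this part, "thin" and the sets $T_\alpha$ refer to the partition $(Z_n)$. Put
$$\mathcal A_i=\{A\subseteq Z: A\text{ is thin, and }A\subseteq^*\rho_i^{-1}[U]\text{ for every neighbourhood }U\text{ of }x_i\}.$$
Each $\mathcal A_i$ is of the form $\mathcal C^\perp$, so $\mathcal A_i=\mathcal A_i^{\perp\perp}$.

*Each $\mathcal A_i$ is a P-ideal.* Let $A_k\in\mathcal A_i$ for $k\in\omega$. Each set $\rho_i[A_k]\setminus\{x_i\}$ is finite or converges to $x_i$. By $\alpha_1$, there is a set $S$, finite or converging to $x_i$, that almost contains each of them. Let $(C_j)$ list the sets $Z_n$ and the fibres $\rho_i^{-1}(y)$ for $y\ne x_i$. Then $A_k\perp C_j$ for all $k,j$. Hence
$$\rho_i^{-1}[S\cup\{x_i\}]\cap\bigcup_k\Big(A_k\setminus\bigcup_{j\le k}C_j\Big)$$
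almost contains each $A_k$. This set meets every $C_j$ finitely, and therefore belongs to $\mathcal A_i$.

*The sets $c_\alpha$.* By the choice of $p$, there are neighbourhoods $U_i^\alpha$ of $x_i$ with $T_\alpha\cap\rho_0^{-1}[U_0^\alpha]\cap\rho_1^{-1}[U_1^\alpha]=\emptyset$. Put $c_\alpha=T_\alpha\cap\rho_0^{-1}[U^\alpha_0]$. Then $c_\alpha\in\mathcal A_1^\perp$, and each $A\in\mathcal A_0$ is almost contained in $c_\alpha$ for all large $\alpha$.

*No member of $\mathcal A_1^\perp$ almost contains every member of $\mathcal A_0$.* Otherwise $Z=W_0\cup W_1$ with $W_i\in\mathcal A_i^\perp$. Since $p\in\overline{D_n}$ for all $n$, there is $i$ such that $x_i\in\overline{\rho_i[Z_n\cap W_i]}$ for infinitely many $n$.

If $x_i$ belongs to infinitely many of the sets $\rho_i[Z_n\cap W_i]$, choose $z_n\in Z_n\cap W_i$ with $\rho_i(z_n)=x_i$ for those $n$. If not, infinitely many of these sets contain infinite sets converging to $x_i$. By $\alpha_1$ we can then choose $z_n\in Z_n\cap W_i$, for infinitely many $n$, so that the points $\rho_i(z_n)$ are distinct and converge to $x_i$. In either case the $z_n$ form an infinite member of $\mathcal A_i$ inside $W_i$, a contradiction.

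So $\mathcal A_0,\mathcal A_1$ and $(c_\alpha)$ witness (G).

### Gaps

A $(\mathfrak b,\kappa)$-gap is a pair of $\subseteq^*$-increasing sequences $(a_\alpha)_{\alpha<\mathfrak b}$ and $(b_\xi)_{\xi<\kappa}$ with $a_\alpha\perp b_\xi$ for all $\alpha,\xi$, such that no set almost contains every $a_\alpha$ and is almost disjoint from every $b_\xi$. If $\kappa$ is regular and uncountable, the two sequences generate P-ideals, and these witness (G) with $c_\alpha=a_\alpha$.

If $\mathfrak d=\aleph_1$, then $\mathfrak b=\mathfrak d$ and Hausdorff's $(\omega_1,\omega_1)$-gap applies. This completes the proof of Theorem B. ∎

**Remark.** A tight $\omega^\omega$-gap in the sense of [D3] splits each set $\{(n,m):m<f(n)\}$ as $a_f\cup b_f$, with $a_f\perp b_g$ for all $f,g$. Moreover, every set with infinitely many infinite vertical sections meets both $a_f$ and $b_f$ infinitely for some $f$. Along a scale $(f_\alpha)$, the sets $a_{f_\alpha}$ and $b_{f_\alpha}$ are $\subseteq^*$-increasing. They cannot be separated, since any set or its complement has infinitely many infinite sections. So under $\mathfrak b=\mathfrak d$ they form a $(\mathfrak b,\mathfrak b)$-gap, and Theorem B contains Dow's gap theorem.

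## 6. Proof of Theorem C

We work in ZFC with $\mathbb T=\omega^{<\omega}$. Fix:

* a bijection $\nu:\mathbb T\to\omega$;
* a labelling $\ell:\mathbb T\to2^{<\omega}$ such that for all $s$ and $\sigma$ we have $\ell(s^\frown i)=\sigma$ for infinitely many $i$;
* distinct points $x_\alpha\in2^\omega$ for $\alpha<\mathfrak b$;
* an unbounded $\le^*$-increasing sequence $(f_\alpha)_{\alpha<\mathfrak b}$ of increasing functions in $\omega^\omega$.

Since the $f_\alpha$ are increasing, their restrictions to any infinite subset of $\omega$ are still unbounded. Regard $2^{\le\omega}$ as a compact metric subspace of $3^\omega$, by padding finite sequences with 2's. Put $g_\alpha=f_\alpha\circ\nu$ and
$$\begin{aligned}
N_\alpha&=\{t:\exists n\ (\ell(t)=x_\alpha{\restriction}n\text{ and }\nu(t)\le f_\alpha(n))\},\\
M_\alpha&=\{u^\frown i:u\in N_\alpha,\ i>g_\alpha(u)\},\\
R_\alpha&=\{u^\frown i:u\in\mathbb T,\ i\le g_\alpha(u)\}.
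\end{aligned}$$

Each label occurs only finitely often in $N_\alpha$. So the labels along any injective sequence in $N_\alpha$ converge to $x_\alpha$. In particular, the $N_\alpha$ are pairwise almost disjoint.

The sets $R_\alpha$ are $\subseteq^*$-increasing, so they generate a P-ideal $\mathcal R$ on $\mathbb T$. Since $R_\alpha\cap M_\alpha=\emptyset$, Lemma 1 shows that
$$\mathcal J=\mathcal R\cap\{M_\alpha:\alpha<\mathfrak b\}^\perp$$
is a P-ideal.

For $s\subsetneq t$ put $e(s,t)=\{t{\restriction}m:|s|+2\le m\le|t|\}$. Define two relations.

* $t_k\rightsquigarrow s$ if all $t_k\supsetneq s$, the values $t_k(|s|)$ are pairwise distinct, and $\bigcup_ke(s,t_k)\in\mathcal J$.
* $t_k\Rightarrow s$ if $t_k\rightsquigarrow s$ and each $N_\alpha$ contains only finitely many $t_k$.

When the values $t_k(|s|)$ are distinct, the sets $e(s,t_k)$ are pairwise disjoint. Let $X$ be $\mathbb T$ with the topology given by the convergence rule $\Rightarrow$, as in Section 4.

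**Claim 1.** *Suppose that all $t_k\supsetneq s$, the values $t_k(|s|)$ are distinct, and $\bigcup_ke(s,t_k)\perp M_\alpha$ for every $\alpha$. Then a subsequence of $(t_k)$ satisfies $\rightsquigarrow s$.*

*Proof.* This is clear if infinitely many $e(s,t_k)$ are empty, so assume that none is. The numbers $m_k=\min\{\nu(u):s\subsetneq u\subsetneq t_k\}$ are distinct. By unboundedness on $\{m_k:k\in\omega\}$, there is $\gamma$ such that, for infinitely many $k$, the number $f_\gamma(m_k)$ exceeds all entries of $t_k$. For these $k$ we have $e(s,t_k)\subseteq R_\gamma$. ∎

**Claim 2.** *Let $S_k\subseteq\mathbb T$ be infinite sets such that each $N_\alpha$ has infinite intersection with $S_k$ for at most one $k$. After passing to a subsequence of $(S_k)$ and to infinite subsets, we may assume that each $N_\alpha$ meets only finitely many $S_k$.*

*Proof.* By compactness, shrink $S_k$ so that $\nu\ge k$ on $S_k$ and $\ell[S_k]$ lies within distance $2^{-k}$ of some $y_k\in2^{\le\omega}$. Pass to a subsequence along which $y_k$ converges to some $y$. If $y=x_\beta$ for some $\beta$, discard the at most one $S_k$ that has infinite intersection with $N_\beta$, and remove $N_\beta$ from the others.

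Suppose some $N_\alpha$ now met infinitely many $S_k$. Then it would contain an injective sequence with labels converging to $y$, so $x_\alpha=y$. But in that case we removed $N_\alpha$ from all the remaining sets. ∎

**Claim 3.** *If each $S_k$ is the range of a sequence $\rightsquigarrow s$, then there are $w_k\in S_k$ with $w_k\rightsquigarrow s$.*

*Proof.* Take $J\in\mathcal J$ almost containing each $\bigcup_{w\in S_k}e(s,w)$. Almost every $w\in S_k$ satisfies $e(s,w)\subseteq J$. Choose such points $w_k$ with distinct values $w_k(|s|)$. ∎

**$X$ is Fréchet.** We check (D). Let $t_k\Rightarrow s$, and let $S_k$ be the range of a sequence $\Rightarrow t_k$. By Claim 2, assume that each $N_\alpha$ meets only finitely many $S_k$. Take $J\in\mathcal J$ almost containing each $\bigcup_{w\in S_k}e(t_k,w)$, and choose $w_k\in S_k$ with $e(t_k,w_k)\subseteq J$. Then
$$e(s,w_k)=e(s,t_k)\cup\{w_k{\restriction}(|t_k|+1)\}\cup e(t_k,w_k).$$
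The middle node can belong to $M_\alpha$ only if $t_k\in N_\alpha$, which happens for finitely many $k$. So $\bigcup_ke(s,w_k)\perp M_\alpha$ for every $\alpha$. By Claim 1, a subsequence of $(w_k)$ satisfies $\rightsquigarrow s$. Each $N_\alpha$ contains only finitely many $w_k$, so this subsequence satisfies $\Rightarrow s$.

**$X$ is $\alpha_3$.** Let the sets $S_k$ converge to $s$. Shrink them to ranges of sequences $\Rightarrow s$ and apply Claim 2. The union of the remaining sets then meets each $N_\alpha$ finitely. Apply Claim 3 to a list in which each remaining set occurs infinitely often. The resulting sequence satisfies $\Rightarrow s$ and meets infinitely many of the original sets infinitely.

**$X$ is zero-dimensional.** Let $B$ be closed and $s\notin B$. We find a clopen neighbourhood of $s$ inside $[s]$ that misses $B$. We may assume $B\subseteq[s]$. For $p\in\mathbb T\setminus B$ put
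$$\Lambda_p=\{\alpha<\mathfrak b:\ B\cap N_\alpha\text{ contains a sequence}\rightsquigarrow p\}.$$

Each $\Lambda_p$ is finite. Otherwise, take witnessing sets $S_k\subseteq B\cap N_{\alpha_k}$ with the $\alpha_k$ distinct. Claim 2 applies because the $N_\alpha$ are almost disjoint. Claim 3 then gives a sequence in $B$ with $w_k\Rightarrow p$, which is impossible since $B$ is closed.

So $\bigcup_{p\notin B}\Lambda_p$ is countable, and hence bounded by some $\gamma<\mathfrak b$. Put
$$O=B\cup\bigcup\{[q^\frown i]:q\in B,\ i>g_\gamma(q)\}.$$
The set $O$ is open, because $t_k\Rightarrow q$ implies $t_k(|q|)\to\infty$. Also $s\notin O$, since all members of $O$ properly extend $s$.

To see that $O$ is closed, suppose that $t_k\Rightarrow p\notin O$ with all $t_k\in O$. Since $B$ is closed, we may assume that no $t_k$ lies in $B$. Choose $q_k\in B$ and $i_k>g_\gamma(q_k)$ with ${q_k}^\frown i_k\subseteq t_k$. The nodes $p$ and $q_k$ are comparable, and $q_k\subseteq p$ would give $p\in O$. Hence $p\subsetneq q_k\subsetneq t_k$, and so $q_k\rightsquigarrow p$.

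Since $p\notin B$, we do not have $q_k\Rightarrow p$. So some $N_\alpha$ contains infinitely many $q_k$. Then $\alpha\in\Lambda_p$, and therefore $g_\alpha\le^*g_\gamma$. The $q_k$ are distinct, so for infinitely many $k$ we get
$${q_k}^\frown i_k\in M_\alpha\cap e(p,t_k).$$
This contradicts $\bigcup_ke(p,t_k)\in\mathcal J$. Thus $O$ is clopen, and $[s]\setminus O$ is the required neighbourhood.

**$X$ is not H-separable.** For $\sigma\in2^{<\omega}$ put $D_\sigma=\ell^{-1}(\sigma)$. For every $s$, the immediate successors of $s$ in $D_\sigma$ form a sequence $\Rightarrow s$: the sets $e(s,s^\frown i)$ are empty, and each $N_\alpha\cap D_\sigma$ is finite. So the $D_\sigma$ form a countable family of dense sets.

Let $F_\sigma\subseteq D_\sigma$ be finite, and let $h(n)$ bound $\nu$ on $\bigcup_{\sigma\in2^n}F_\sigma$. Choose $\alpha$ such that $f_\alpha(n)\ge h(n)$ for infinitely many $n$. For these $n$ we have $F_{x_\alpha\restriction n}\subseteq N_\alpha$. The set $N_\alpha$ is closed, because it contains no $\Rightarrow$-convergent sequence. Hence $X\setminus N_\alpha$ is a nonempty open set that misses infinitely many $F_\sigma$. This proves Theorem C. ∎
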